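\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spann}{span}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\begin{document}\sloppy

\title[Additive actions on complete toric surfaces: a short proof]
{A short proof of the classification of additive actions on complete toric surfaces}
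\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An additive action on a surface is an effective regular action of $\Ga^2$ having an
open orbit. Dzhunusov showed that a complete toric surface has at most two such
actions up to isomorphism, and determined their number from the fan. We deduce this
theorem from Borel's fixed point and conjugacy theorems and a comparison of degrees of
polynomials in two variables. Cox rings, Demazure roots and derivations are not used.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero and write $\Ga$
for its additive group. An effective regular action of $\Ga^n$ on an irreducible
variety of dimension $n$ is called \emph{additive} if it has an open orbit. An additive
action on a toric variety $X$ is \emph{normalized} if the acting torus normalizes its
image in $\Aut(X)$.

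Hassett and Tschinkel~\cite{HT} found all additive actions on the projective plane and
on Hirzebruch surfaces. Weighted projective planes are treated in~\cite{Mo,ABZ}.
Arzhantsev and Romaskevich~\cite{AR} determined which complete toric varieties admit an
additive action. Dzhunusov~\cite[Theorem~3]{Dz} then settled the case of surfaces: if
an additive action exists, it is unique when the fan is wide, and there are exactly two
otherwise. We refer to~\cite{Dz2,APS} for results in higher dimensions and
to~\cite{AZ} for a survey.

The proof in~\cite{Dz} relies on~\cite{AR} and on the description of $\Aut(X)$ due to
Demazure~\cite{De} and Cox~\cite{Cox}. A maximal unipotent subgroup is obtained there
from a study of semisimple and unipotent Demazure roots. Pairs of commuting derivations
of the Cox ring are brought to a normal form by expanding the adjoint action and
solving a linear system, and the two remaining actions are distinguished by
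annihilators of elements of the Cox ring. The uniqueness criterion of~\cite{Dz2} is
proved in the same framework.

The present note gives a proof that needs none of these tools. We embed the surface in
a projective space. A Borel subgroup of its stabilizer fixes a hyperplane, so after
conjugation all additive actions have the same open orbit $\A^2$. The fan defines an
integer $d$ such that the shears $(x,y)\mapsto(x,y+F(x))$ with $\deg F\le d$ extend to
the surface. The main observation is that the orbit map $\Ga^2\to\A^2$ of an additive
action is, in suitable coordinates, itself a shear with $\deg F\le d+1$. Hence only the
coefficient of $x^{d+1}$ matters. The existence criterion of~\cite{AR}, which is needed
to state the theorem, is reproved for surfaces on the way.

Some ingredients come from earlier work. The integer $d$ and the plan of removing all
coefficients but the top one are from~\cite{Dz}. Linearization of line bundles was
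applied to additive actions in~\cite{HT}. Proposition~\ref{orbit} is a variant of a
step in the proof of~\cite[Theorem~3]{AR}, where the open orbit of a maximal unipotent
subgroup is identified with a toric chart. Mondal~\cite[Section~4]{Mo} classified
additive actions on normal surfaces of Picard number one by a computation with
triangular automorphisms of $\A^2$, starting from the known automorphism groups of
these surfaces. For Hirzebruch surfaces, Perepechko~\cite[Section~3]{Pe} writes the
non-normalized action as translations conjugated by a shear.

Section~\ref{prelim} lists the standard facts that we use. In Section~\ref{admit} we
move the open orbit to a toric chart, and in Section~\ref{degrees} we consider pole
orders of polynomials on this chart. The theorem is stated and proved in
Section~\ref{mainsec}. Section~\ref{examples} contains examples.

\section{Toric surfaces and algebraic groups}\label{prelim}

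Throughout, $X$ is a complete (normal) toric surface with acting torus $T$ and
fan~$\Sigma$. Let $M$ be the character lattice of $T$ and $N$ the dual lattice. Let
$p_1,\ldots,p_m\in N$ be the primitive vectors on the rays of $\Sigma$, and
$D_1,\ldots,D_m$ the corresponding prime divisors. We use the following facts,
see~\cite[Chapters~1, 3, 4 and~6]{CLS}.

\begin{itemize}
\item[(T1)] The surface $X$ has a very ample $T$-invariant divisor $D$.
\item[(T2)] Every non-empty $T$-invariant affine open subset of $X$ is the chart of a
cone of~$\Sigma$. It is isomorphic to $\A^2$ if and only if the cone is generated by a
basis of $N$.
\item[(T3)] For a Laurent polynomial $f=\sum_{w\in M}c_w\chi^w$ one has
$\ord_{D_j}f=\min\{\langle p_j,w\rangle : c_w\ne0\}$.
\end{itemize}

We also need three facts on linear algebraic groups.

\begin{itemize}
\item[(G1)] A connected solvable group acting on a projective variety has a fixed
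point. Every closed connected solvable subgroup of a linear algebraic group lies in a
Borel subgroup, and all Borel subgroups are conjugate~\cite[10.4, 11.1]{Bo}.
\item[(G2)] A unipotent group has a non-zero fixed vector in every non-zero rational
representation, and its orbits on an affine variety are closed~\cite[4.8, 4.10]{Bo}.
\item[(G3)] If a connected group with trivial Picard group, such as $T$ or $\Ga^2$,
acts on a normal variety, then every line bundle is linearizable~\cite[2.4]{KKLV}.
\end{itemize}

Put $V=H^0(X,D)$, consider the embedding $X\subseteq\PP(V^*)$, and let
$$
H=\{h\in\PGL(V^*) : h(X)=X\}.
$$
This is a linear algebraic group. It acts on $X$ effectively, since $X$ is irreducible
and lies in no hyperplane. We regard $H$ as a subgroup of $\Aut(X)$.

\begin{definition}
An \emph{additive subgroup} is the image of $\Ga^2$ in $\Aut(X)$ under an additive
action. Two additive actions are \emph{isomorphic} if they differ by automorphisms of
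$X$ and of $\Ga^2$, that is, if their images are conjugate in $\Aut(X)$.
\end{definition}

By (G3), the torus $T$ and all additive subgroups are closed subgroups of $H$. An
additive subgroup is commutative and acts effectively, so it acts on its open orbit
simply transitively. In particular, this orbit is isomorphic to $\A^2$.

\section{Complete toric surfaces admitting an additive action}\label{admit}

\begin{proposition}\label{orbit}
Let $B$ be a Borel subgroup of $H$. There is a $B$-invariant affine open subset
$A\subseteq X$ which is the open orbit of every additive subgroup contained in $B$.
Every additive subgroup is conjugate to one with open orbit $A$.
\end{proposition}

\begin{proof}
By (G1), the group $B$ fixes a point of $\PP(V)$, that is, a hyperplane in $\PP(V^*)$.
Let $A$ be the complement of this hyperplane in $X$. It is non-empty, affine and
$B$-invariant. The open orbit of an additive subgroup of $B$ meets $A$, so it lies
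in~$A$. It is closed in $A$ by~(G2), and hence equals $A$. Finally, every additive
subgroup is conjugate to a subgroup of~$B$ by~(G1).
\end{proof}

\begin{corollary}[cf.~\cite{AR}]\label{basis}
If $X$ admits an additive action, then the rays of $\Sigma$ can be numbered so that
\begin{equation}\label{rays}
p_1,p_2\text{ is a basis of }N,\qquad
p_j=-a_jp_1-b_jp_2\ \text{ with }\ a_j,b_j\ge0\ \text{ for all } j\ge3.
\end{equation}
\end{corollary}

\begin{proof}
Take $B\supseteq T$ and an additive subgroup $G$ with open orbit $A\cong\A^2$. By (T2),
after renumbering, $A$ is the chart of the cone generated by a basis $p_1,p_2$. Thus
$\K[A]=\K[x,y]$, where $x,y$ are the characters of the dual basis. Let $j\ge3$. The
connected group $G$ preserves the component $D_j$ of $X\setminus A$, and hence the
space of polynomials $f$ with $\ord_{D_j}f>0$. The only $G$-invariant polynomials are
constants, so this space is zero by (G2). Therefore the coordinates $\ord_{D_j}x$ and
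$\ord_{D_j}y$ of $p_j$ are non-positive.
\end{proof}

\section{Pole orders and triangular automorphisms}\label{degrees}

From now on we fix an arbitrary numbering satisfying~\eqref{rays}. Since $\Sigma$ is
complete, some $a_j$ is positive, some $b_j$ is positive, and the cone generated by
$p_1,p_2$ belongs to~$\Sigma$. We denote its chart by $\A^2=\Spec\K[x,y]$, with $x,y$
as above. Then $X\setminus\A^2=D_3\cup\ldots\cup D_m$. The index $j$ will always run
from $3$ to $m$. Put
$$
d=\max\{k\in\Z : ka_j\le b_j\text{ for all }j\},\qquad
d'=\max\{k\in\Z : kb_j\le a_j\text{ for all }j\}.
$$
Exchanging $p_1$ and $p_2$ if necessary, we assume that $0\le d'\le d$. If $d'>0$, then
$a_j=b_j$ for all~$j$. In this case $m=3$, $p_3=-p_1-p_2$, $X=\PP^2$ and $d'=d=1$.

By (T3), the order of the pole of $f\in\K[x,y]$ along $D_j$ is its weighted degree
$\deg_jf$, where $\deg_jx=a_j$ and $\deg_jy=b_j$. Every non-constant monomial has
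positive degree $\deg_j$ for some~$j$. So no monomial divisible by $y$, other than $y$
itself, satisfies $\deg_j\le b_j$ for all~$j$, and similarly for $x$. This gives
\begin{align*}
L_x&:=\{f\in\K[x,y] : \deg_jf\le a_j\text{ for all }j\}
    =\spann\{x,\ y^k : 0\le k\le d'\},\\
L_y&:=\{f\in\K[x,y] : \deg_jf\le b_j\text{ for all }j\}
    =\spann\{y,\ x^k : 0\le k\le d\}.
\end{align*}

Let $J$ be the connected solvable group of automorphisms of $\A^2$ of the form
$$
(x,y)\mapsto(\lambda x+\mu,\ \nu y+f(x)),\qquad
\lambda,\nu\in\K^*,\quad \mu\in\K,\quad \deg f\le d.
$$
It contains $T$ and all translations.

\begin{lemma}\label{poles}
\leavevmode
\begin{enumerate}
\item The action of $J$ extends to $X$, and $J$ is a closed subgroup of $H$.
\item If a connected algebraic group acts on $X$ and preserves $\A^2$, then it
preserves $L_x$ and~$L_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding the divisor of a character to $D$ does not change the embedding, so we may
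assume that $D=\sum_{j\ge3}c_jD_j$. Then
$V=\{f\in\K[x,y] : \deg_jf\le c_j\text{ for all }j\}$. An element of $J$ replaces $x$
and $y$ by elements of $L_x$ and $L_y$ respectively, so it does not increase any
$\deg_j$. Thus $J$ acts on $V$, the embedding $\A^2\to\PP(V^*)$ is $J$-equivariant, and
the closure $X$ of its image is $J$-invariant.

(2) Such a group preserves each component $D_j$ of $X\setminus\A^2$, and hence
each~$\deg_j$.
\end{proof}

\section{Main result}\label{mainsec}

\begin{definition}[\cite{Dz}]
The fan $\Sigma$ is \emph{wide} if $a_j>b_j$ for some $j\ge3$ and $a_k<b_k$ for some
$k\ge3$.
\end{definition}

These two conditions say that $d=0$ and $d'=0$. Since $d'\le d$, the fan is wide if and
only if $d=0$.

\begin{theorem}[{Dzhunusov, \cite[Theorem~3]{Dz}}]\label{main}
Suppose that a complete toric surface $X$ with fan $\Sigma$ admits an additive action.
If $\Sigma$ is wide, then all additive actions on $X$ are isomorphic. If $\Sigma$ is
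not wide, then they form exactly two isomorphism classes. One class contains a
normalized action, and the other contains none.
\end{theorem}

For $F\in\K[x]$ with $\deg F\le d+1$, consider the action of $\Ga^2$ on $\A^2$ by
translations in the coordinates $x$ and $y-F(x)$:
\begin{equation}\label{action}
(s,t)\cdot(x,y)=\bigl(x+s,\ y+t+F(x+s)-F(x)\bigr).
\end{equation}
These transformations belong to $J$. By Lemma~\ref{poles}(1) they form an additive
subgroup, which we denote by $G_F$. The group $G_0$ consists of the usual translations
and is normalized by~$T$.

\begin{lemma}\label{shear}
Every additive subgroup $G$ is conjugate to $G_F$ for some $F$ with $\deg F\le d+1$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{orbit} to a Borel subgroup containing $G_0$. Then $A=\A^2$, so
we may assume that the open orbit of $G$ is $\A^2$. By Lemma~\ref{poles}(2), the group
$G$ preserves $L_x$ and~$L_y$.

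We may also assume that $G$ preserves $\spann\{1,x\}$. Indeed, if $d'=0$, this space
is~$L_x$. Otherwise $X=\PP^2$, and by (G2) the group $G$ fixes a non-zero vector of
$L_x/\K$. Conjugating $G$ by a linear automorphism of $\A^2$, which extends to $\PP^2$,
we make this vector the class of $x$.

As $G$ is unipotent, we get $g^*x=x+s(g)$, where $s\colon G\to\Ga$ is a homomorphism,
that is, a linear function on $G\cong\K^2$. It is non-zero by transitivity. Complete it
to linear coordinates $(s,t)$ on $G$. The orbit map of the origin is a bijection
$G\to\A^2$ of the form
$$
(s,t)\mapsto(s,P(s,t)),\qquad P\in\K[s,t].
$$
For every value of $s$, the polynomial map $t\mapsto P(s,t)$ is bijective, so it has
degree one. Hence $P=c(s)t+F(s)$, where the polynomial $c$ has no roots and is
therefore constant. Rescaling $t$, we obtain $c=1$.

Thus the orbit map is the shear $(s,t)\mapsto(s,t+F(s))$. It identifies the action of
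$G$ on itself with the action on $\A^2$. So $G$ acts by translations in the coordinates
$x$ and $y-F(x)$, that is, by~\eqref{action}. Since $G$ preserves $L_y$, the polynomial
$F(x+1)-F(x)$ has degree at most~$d$. Therefore $\deg F\le d+1$.
\end{proof}

\begin{lemma}\label{two}
Every group $G_F$ is conjugate to $G_0$ or to $G_{x^{d+1}}$.
\end{lemma}

\begin{proof}
An element $(x,y)\mapsto(x,\nu y+f(x))$ of $J$ pulls the coordinate $y-(\nu F+f)$ back
to $\nu(y-F)$, so it conjugates $G_F$ to $G_{\nu F+f}$. Here $\nu$ is any non-zero
scalar and $f$ is any polynomial of degree at most $d$. We choose them so that
$\nu F+f$ is $0$ or~$x^{d+1}$.
\end{proof}

\begin{lemma}\label{torus}
Let $d\ge1$. If a torus $S$ acts on $X$ effectively and normalizes $G=G_{x^{d+1}}$,
then $\dim S\le1$.
\end{lemma}

\begin{proof}
The group $G$ acts by translations in the coordinates $x$ and $z=y-x^{d+1}$, so
$$
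W:=\{f\in\K[x,y] : g^*f-f\in\K\text{ for all }g\in G\}=\spann\{1,x,z\}.
$$
Since $S$ normalizes $G$, it preserves the open orbit $\A^2$ and the space $W$. By
Lemma~\ref{poles}(2) it preserves $L_y$, and hence also $W\cap L_y=\spann\{1,x\}$. So
for $\tau\in S$ we have $\tau^*x=\lambda x+\mu$ and $\tau^*y=\nu y+f(x)$ with
$\deg f\le d$. Then
$$
\tau^*z=\nu z+(\nu-\lambda^{d+1})x^{d+1}+h(x),\qquad \deg h\le d.
$$
As $\tau^*z\in W$ and $d+1\ge2$, we get $\nu=\lambda^{d+1}$. Thus the eigenvalues of
$\tau^*$ on $W$ are $1,\lambda,\lambda^{d+1}$. The action of $S$ on $W$ is
diagonalizable, and it is effective because $W$ generates $\K[x,y]$. Hence the
character $\lambda\colon S\to\K^*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{shear} and~\ref{two}, every additive subgroup is conjugate to $G_0$ or
to $G_{x^{d+1}}$. If $\Sigma$ is wide, then $d=0$, and~\eqref{action} shows that
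$G_x=G_0$. If $\Sigma$ is not wide, then $d\ge1$. By Lemma~\ref{torus}, no conjugate of
$G_{x^{d+1}}$ in $\Aut(X)$ is normalized by the two-dimensional torus $T$. In
particular, $G_{x^{d+1}}$ is not conjugate to $G_0$.
\end{proof}

\section{Examples and a problem}\label{examples}

\begin{example}
Let $a\le b$ be coprime positive integers. The weighted projective plane $\PP(1,a,b)$
has $m=3$ and $p_3=-ap_1-bp_2$. Here $d=\lfloor b/a\rfloor\ge1$, so there are two
additive actions, in agreement with~\cite{Mo,ABZ}. For $\PP^2$ they send $(x,y)$ to
$$
(x+s,\ y+t)\qquad\text{and}\qquad(x+s,\ y+t+2sx+s^2).
$$
\end{example}

\begin{example}
The Hirzebruch surface $\mathbb F_r$, $r\ge0$, has $p_3=-p_1-rp_2$ and $p_4=-p_2$, so
$d=r$. The additive action on $\mathbb F_0=\PP^1\times\PP^1$ is unique. For $r\ge1$
there is a second action
$$
(x,y)\mapsto\bigl(x+s,\ y+t+(x+s)^{r+1}-x^{r+1}\bigr),
$$
cf.~\cite[Proposition~5.5]{HT} and~\cite[Section~3]{Pe}.
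\end{example}

The proof of Proposition~\ref{orbit} works for a normal projective variety of any
dimension, whereas Lemma~\ref{shear} is specific to surfaces. This suggests an approach
to the projective case of~\cite[Problem~2]{Dz}.

\begin{problem}
Describe in terms of the fan the polynomial automorphisms of $\A^3$ that occur as orbit
maps of additive actions on a projective toric threefold.
\end{problem}

\end{document}
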